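\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bm}{\textsc{bm}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Matchings in fractionally balanced hypergraphs]
{A short proof of the matching bound for fractionally balanced hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

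\begin{abstract}
Aharoni, Berger, Briggs, Segal-Halevi and Zerbib bounded from below the matching number of a tripartite hypergraph whose edges can be weighted so that the degrees are constant on each side. Their proof rests on the topological Hall theorem and Meshulam's game. We give a short, self-contained proof by linear algebra: a maximum matching determines a vector in an exterior algebra, and one norm is computed in two ways. The bound obtained is slightly stronger and holds for any number of sides.
\end{abstract}

\maketitle

\section{Introduction}

K\"onig \cite{konig} showed that a regular bipartite graph of positive degree has a perfect matching. With three sides, half of this matching may be lost. The Pasch hypergraph, whose edges are $a_0b_0c_0$, $a_0b_1c_1$, $a_1b_0c_1$ and $a_1b_1c_0$, is regular and has no two disjoint edges. A theorem of F\"uredi \cite{furedi} limits the loss: if there are $d$ sides of size $n$, regularity guarantees $n/(d-1)$ disjoint edges. Aharoni, Berger, Briggs, Segal-Halevi and Zerbib \cite{abbsz} extended the case $d=3$ to sides of different sizes, and applied the extension to rainbow KKM theorems and to the division of several cakes.

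We follow their terminology. Hypergraphs are finite, and are regarded as sets of edges. We write $\nu(H)$ for the maximum number of pairwise disjoint edges in $H$. For $f:H\to\R_{\ge0}$ put $|f|=\sum_{e\in H}f(e)$ and $\deg_f(v)=\sum_{e\ni v}f(e)$.

\begin{definition}
Suppose that the vertices of $H$ are partitioned into \emph{sides} $V_1,\dots,V_d$ of sizes $n_1,\dots,n_d$, and that each edge has exactly one vertex in each side. Then $H$ is \emph{$(n_1,\dots,n_d)$-fractionally balanced} if some nonzero $f:H\to\R_{\ge0}$ satisfies $\deg_f(v)=|f|/n_t$ for all $t$ and all $v\in V_t$.
\end{definition}

\begin{notation}
The minimum of $\nu(H)$ over these hypergraphs is $\bm(n_1,\dots,n_d)$.
\end{notation}

The main theorem of \cite{abbsz} is the following.

\begin{theorem}[\cite{abbsz}]\label{thm:source}
If $n_1\le n_2\le n_3$ are positive integers, then
\begin{align*}
(a)\qquad \bm(n_1,n_2,n_3)&\ge
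\min\left(n_1,\ \ceil{\frac{\floor{2n_3/n_2}\,n_2}{\floor{2n_3/n_2}+2}}\right),\\
(b)\qquad \bm(n_1,n_2,n_3)&\ge
\min\left(n_1,\ \ceil{\frac{2n_3}{\ceil{2n_3/n_2}+2}}\right).
\end{align*}
\end{theorem}

We obtain it from an inequality in which only one side plays a role.

\begin{theorem}\label{thm:main}
Let $H$ be a hypergraph, and let $A$ be a set of vertices that meets every edge exactly once. Suppose that $f:H\to\R_{\ge0}$ and $D>0$ satisfy
\[
\deg_f(a)\le D\quad\text{for all }a\in A,
\qquad
\sum_{v\in e\setminus A}\deg_f(v)\le D\quad\text{for all }e\in H.
\]
Then $|f|\le D\,\nu(H)$.
\end{theorem}

This removes the inner roundings from Theorem \ref{thm:source}, and includes the bound $n/(d-1)$ quoted above.

\begin{corollary}\label{cor:bm}
For all $d\ge2$ and all positive integers $n_1,\dots,n_d$,
\[
\bm(n_1,\dots,n_d)\ge\min\left(n_1,\ \ceil{\frac{1}{1/n_2+\dots+1/n_d}}\right).
\]
In particular, for $n\ge2$:
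\begin{enumerate}
\item $\bm(n,2n-2,2n-1)=n$;
\item $\bm(n,n,m)=n$ whenever $m>n(n-1)$.
\end{enumerate}
\end{corollary}

Item (1) answers a question from Section 4 of \cite{abbsz}, where the first undecided case was $\bm(3,4,5)$. Item (2) was obtained there for $m=n^2-n/2$ and $n$ even.

The proof in \cite{abbsz} applies K\"onig's theorem to a cloned graph, and turns the resulting many-to-many matching into a four-stage strategy for Meshulam's game. Meshulam's theorem \cite{me2} then bounds the connectivity of certain matching complexes, and the deficiency form of the topological Hall theorem \cite{ah,me1,me2} produces the matching.

The closest other work is that of Aharoni, Berger and Meshulam \cite{abm}, who bound this connectivity by comparing the eigenvalues of successive higher Laplacians. Lew \cite{lew} gave another proof of their bound, using additive compound matrices. Together with the topological Hall theorem, the bound yields degree conditions for rainbow matchings \cite{wdowinski,abj}. It also yields Theorem \ref{thm:main} (see Remark \ref{rem:abm}), so our contribution is the proof rather than the inequality.

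The proof below uses no Hall-type theorem, no connectivity bound, no eigenvalues and no induction. It needs only the identities recalled in Section \ref{sec:tools}, and consists of the two lemmas in Section \ref{sec:proof}. The origins of its ideas are described in Remark \ref{rem:credit}.

\section{Algebraic tools}\label{sec:tools}

Let $\Omega$ be a finite ordered set, viewed as an orthonormal basis of $\R^\Omega$. For $S\subseteq\Omega$ let $[S]$ be the wedge product of the elements of $S$ in increasing order. The vectors $[S]$ form a basis of the exterior algebra of $\R^\Omega$, which we declare orthonormal. The coefficient of $[S]$ in a vector $z$ is denoted by $z(S)$. For $x\in\R^\Omega$,
\begin{equation}\label{eq:wedge}
(x\wedge z)(S)=\sum_{s\in S}\pm\,x(s)\,z(S\setminus\{s\}),
\end{equation}
with signs that depend only on $S$ and $s$. The adjoint of $z\mapsto x\wedge z$ is the contraction $\partial_x$, given by
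\begin{equation}\label{eq:contract}
\partial_x(y_1\wedge\dots\wedge y_k)
=\sum_{i=1}^k(-1)^{i-1}\ip{x}{y_i}\;
y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_k
\qquad(y_i\in\R^\Omega).
\end{equation}
Since $x\wedge x=0$, we have $\partial_x^2=0$. By \eqref{eq:contract}, $\partial_x(x\wedge z)+x\wedge\partial_xz=\|x\|^2z$. Taking the inner product with $z$ gives
\begin{equation}\label{eq:norm}
\|x\wedge z\|^2+\|\partial_xz\|^2=\|x\|^2\|z\|^2 .
\end{equation}

\section{Matchings: from one vector to the lower bound}\label{sec:proof}

Let $H,A,f,D$ be as in Theorem \ref{thm:main}. Deleting edges of weight $0$ cannot increase $\nu$, so we may assume that $f$ is positive and that $H\neq\emptyset$. Fix a maximum matching $\{e_1,\dots,e_k\}$, and let $a_i$ be the vertex of $e_i$ in $A$. Introduce new elements $p_1,\dots,p_k$, called \emph{tokens}, and put $\Omega=H\cup\{p_1,\dots,p_k\}$.

\begin{definition}
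An edge $e$ \emph{blocks} the vertices of $e\setminus A$, and the token $p_i$ \emph{blocks} $a_i$. A set $S\subseteq\Omega$ blocks whatever its members block. It is \emph{free} if no edge in $S$ contains a vertex blocked by another member of $S$.
\end{definition}

Subsets of free sets are free. Two edges of a free set may meet, but only in $A$. The hypothesis of Theorem \ref{thm:main} implies that the vertices blocked by any one element of $\Omega$ have total degree at most $D$.

Let $C$ be the span of the vectors $[T]$, where $T$ is free and $|T|=k$. Define
\[
u=\sum_{e\in H}\sqrt{f(e)}\;e,
\qquad
u_v=\sum_{e\ni v}\sqrt{f(e)}\;e\quad\text{for each vertex }v.
\]
These vectors of $\R^\Omega$ satisfy $\|u\|^2=|f|$ and $\|u_v\|^2=\deg_f(v)$.

\subsection{From a maximum matching to a unit vector}

\begin{lemma}\label{lem:vector}
There is a unit vector $z\in C$ such that $\partial_uz=0$ and $(u\wedge z)(S)=0$ for every free set $S$.
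\end{lemma}

\begin{proof}
It suffices to prove this with $w=u+\eps(p_1+\dots+p_k)$ in place of $u$, for every $\eps>0$. Indeed, the unit sphere of $C$ is compact, and both conditions pass to a limit point as $\eps\to0$. Put
\[
\theta=u_{a_1}\wedge\dots\wedge u_{a_k},
\qquad
Z=C\cap\ker\partial_w,
\]
and let $z$ be the orthogonal projection of $\theta$ onto $Z$.

First, $z\ne0$. To see this, consider
\[
y=\bigl(\eps e_1-\sqrt{f(e_1)}\,p_1\bigr)\wedge\dots\wedge
\bigl(\eps e_k-\sqrt{f(e_k)}\,p_k\bigr).
\]
Each factor is orthogonal to $w$, so $\partial_wy=0$ by \eqref{eq:contract}. Each term of $y$ chooses one of $e_i,p_i$ for every $i$, and such a choice is free because the $e_i$ are disjoint. Thus $y\in Z$. Since $\theta$ involves no tokens, $\ip{\theta}{y}=\prod_i\eps\sqrt{f(e_i)}\ne0$. So $\theta$ is not orthogonal to $Z$.

Next, $w\wedge\theta$ vanishes on free sets. Since $u_{a_i}\wedge\theta=0$, we have
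\[
w\wedge\theta=(w-u_{a_1}-\dots-u_{a_k})\wedge\theta .
\]
Hence a set with nonzero coefficient in $w\wedge\theta$ consists of one edge through each $a_i$ and one further element, which is either a token or an edge avoiding $a_1,\dots,a_k$. In the first case the set is not free, by definition. In the second case it is not free because it would then be a matching of size $k+1$.

Finally, let $S$ be a free set of size $k+1$ (other sizes have coefficient $0$ in $w\wedge z$). Its subsets are free and $\partial_w^2=0$, so $\partial_w[S]\in Z$. As $\theta-z$ is orthogonal to $Z$,
\[
(w\wedge z)(S)=\ip{z}{\partial_w[S]}=\ip{\theta}{\partial_w[S]}=(w\wedge\theta)(S)=0 .
\]
So $z/\|z\|$ is as required.
\end{proof}

\subsection{From the unit vector to the total weight}

\begin{lemma}\label{lem:estimate}
If $z\in C$ and $(u\wedge z)(S)=0$ for every free set $S$, then $\|u\wedge z\|^2\le kD\,\|z\|^2$.
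\end{lemma}

\begin{proof}
For a vertex $v$, let $z_v$ be obtained from $z$ by keeping only the coefficients of sets that block $v$. We claim that for every non-free set $S$ there is a vertex $v$ with
\begin{equation}\label{eq:local}
(u\wedge z)(S)=(u_v\wedge z_v)(S).
\end{equation}
Choose an edge $e\in S$ and another member $s\in S$ that blocks a vertex $v\in e$. By \eqref{eq:wedge},
\[
(u\wedge z)(S)=\sum_{g\in S\cap H}\pm\sqrt{f(g)}\;z(S\setminus\{g\}),
\]
and $(u_v\wedge z_v)(S)$ is the part of this sum in which $v\in g$ and $S\setminus\{g\}$ blocks $v$. That part contains every nonzero term. Indeed, a nonzero term requires $S\setminus\{g\}$ to be free, so $g=e$ or $g=s$. If $g=e$, then $v\in g$, and $s$ blocks $v$. If $g=s$, then $s$ is an edge, so $v\in g\setminus A$, and $e$ blocks $v$. This proves \eqref{eq:local}.

Free sets contribute nothing to $\|u\wedge z\|^2$. Using \eqref{eq:local} and then \eqref{eq:norm}, we get
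\begin{align*}
\|u\wedge z\|^2
&\le\sum_v\|u_v\wedge z_v\|^2
\le\sum_v\deg_f(v)\,\|z_v\|^2\\
&=\sum_{|T|=k}z(T)^2\sum_{v\text{ blocked by }T}\deg_f(v)
\le kD\,\|z\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $z$ from Lemma \ref{lem:vector}. By \eqref{eq:norm} and Lemma \ref{lem:estimate},
\[
|f|=\|u\|^2\|z\|^2=\|u\wedge z\|^2\le kD=D\,\nu(H).\qedhere
\]
\end{proof}

\begin{example}
For the Pasch hypergraph take $A=\{a_0,a_1\}$, $f\equiv1$ and $D=4$. Here $k=1$, and the construction gives $z=\pm\frac12(u_{a_0}-u_{a_1})$. Then $u\wedge z=\mp\,u_{a_0}\wedge u_{a_1}$ is supported on the four pairs of edges that meet outside $A$, and all the inequalities above are equalities.
\end{example}

\subsection{From the total weight to fractionally balanced hypergraphs}

\begin{proof}[Proof of Corollary \ref{cor:bm}]
Let $H$ be $(n_1,\dots,n_d)$-fractionally balanced, and scale its weight function so that $|f|=1$. Theorem \ref{thm:main} applies with $A=V_1$ and
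\[
D=\max\left(\frac1{n_1},\ \frac1{n_2}+\dots+\frac1{n_d}\right).
\]
Thus $\nu(H)\ge\ceil{1/D}$, which is the stated bound. In items (1) and (2) we have $1/n_2+1/n_3<1/(n-1)$, so the bound equals $n$. No matching is larger than the first side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Put $q=2n_3/n_2$. Then
\[
\frac{1}{1/n_2+1/n_3}=\frac{q\,n_2}{q+2}=\frac{2n_3}{q+2}.
\]
Replacing $q$ by $\floor q$ cannot increase the middle expression, and replacing $q$ by $\ceil q$ cannot increase the last one. So Corollary \ref{cor:bm} gives both (a) and (b).
\end{proof}

\begin{remark}\label{rem:abm}
Here is how Theorem \ref{thm:main} follows from earlier results. For $K\subseteq A$, let $F_K$ be the multi-hypergraph of the sets $e\setminus A$, where $e$ meets $K$. Apply \cite[Theorem 1.3]{abm} to the incidence vectors of these sets, with the weights $f/D$ as a solution of the dual linear program. This shows that the connectivity $\eta$ of the matching complex of $F_K$ is at least
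\[
\frac1D\sum_{a\in K}\deg_f(a)\ \ge\ |K|-\left(|A|-\frac{|f|}{D}\right).
\]
The deficiency form of the topological Hall theorem now gives $\nu(H)\ge|f|/D$. When $|e\setminus A|=2$ for all $e$, one may instead use a bound of Berger for multigraphs, quoted in \cite{abj}.
\end{remark}

\begin{remark}\label{rem:credit}
Although it invokes no topological theorem, the argument is homological in origin. The free sets form a simplicial complex, and $\partial_w$ is a weighted boundary operator. The vector $\theta$ defines a cocycle, which is nontrivial because it does not vanish on the cycle $y$. Projecting it to a harmonic vector is the discrete Hodge theory of Eckmann \cite{eckmann}. The cycle $y$ is the boundary of a cross-polytope, a familiar witness to a hole that is also used in \cite[Section 3]{abbsz}. Lemma \ref{lem:estimate} is an estimate of Garland type \cite{garland}, and serves the purpose of the eigenvalue bound in \cite{abm}. Exterior powers, vertex weights and limits of vanishing weights appear in this context in \cite{lew}.

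Two steps account for the brevity, and we are not aware of an earlier source for them. The tokens attached to one maximum matching replace the topological Hall theorem, its deficiency form, and the examination of all subsets of $A$. The termwise identity \eqref{eq:local} replaces the comparison of Laplacians.
\end{remark}

\end{document}
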